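\documentclass{amsart}
\usepackage{amsmath,amssymb,dsfont}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\F{\mathbb{F}}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\EE{\mathbb{E}}
\def\cX{\mathcal{X}}
\def\cY{\mathcal{Y}}
\def\cR{\mathcal{R}}
\def\cK{\mathcal{K}}
\def\one{\mathds{1}}
\def\Tor{\mathsf{Tor}}
\def\dlog{d_{\log}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\hocolim}{\mathsf{hocolim}}

\begin{document}

\title{K\"unneth Formulae for Arbitrary Product Filtrations and Product Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

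\begin{abstract}
We compute the persistent homology of a product of any number of q-tame diagrams of spaces, for any monotone way of combining their parameters. Without tameness, the homology of the factors need not determine that of the product. We then consider Vietoris-Rips complexes of product metrics and find, for every monotone norm, the optimal multiplicative error of the K\"unneth formula. It never exceeds $2$. For the $\ell^p$ product of two spaces it is the root of $\lambda^p+(\lambda-1)^p=2$, and for the sum metric on $m$ spaces it is $\min\{2,3m/(m+2)\}$. For two factors, the rescaled formula is an optimal estimate among all those computed from the barcodes of the factors.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Homology with coefficients in a field $\F$ turns a filtered space into a persistence module and, in good cases, into a barcode. When the space is a product, one would like to read this barcode from those of the factors. Gakhar and Perea \cite{GP} did so for two pointwise finite filtrations and two products: the categorical product $X_k\times Y_k$ and the tensor product $\bigcup_{i+j=k}X_i\times Y_j$. From the first they deduced the Rips barcodes of a product with the maximum metric. We ask how far these statements extend: to which products, which diagrams, and which metrics.

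Let $P_1,\dots,P_m$ be totally ordered sets, let $P=\prod_iP_i$, and let $Q$ be any poset. A \emph{product rule} is an increasing family $D=\{D_q\}_{q\in Q}$ of down-sets of $P$. The main examples are the sublevel sets of an order-preserving map $\varphi:P\to Q$. The \emph{$D$-product} of diagrams $\cX_i:P_i\to\mathbf{Top}$ is the $Q$-indexed diagram
\[
\textstyle\bigotimes_D\cX\,(q):=\displaystyle\hocolim_{p\in D_q}\ \cX_1(p_1)\times\dots\times\cX_m(p_m).
\]
Taking $\varphi=\max$ gives the categorical product, and $\varphi=+$ on $\N^2$ gives the generalized tensor product of \cite{GP}.

To a tuple of intervals $I=(I_1,\dots,I_m)$, $I_i\subset P_i$, we attach a filtered simplicial complex on $[m]=\{1,\dots,m\}$. Let $U_i$ be the up-set generated by $I_i$, let $V_i=U_i\smallsetminus I_i$, and define the \emph{corner complex}
\[
\Delta^I_q:=\Big\{\sigma\subset[m]\ \Big|\ D_q\text{ meets }W_\sigma:=\prod_{i\in\sigma}V_i\times\prod_{i\notin\sigma}U_i\Big\}.
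\]
Thus $\sigma$ is a face if, at some $p\in D_q$, all $m$ bars have been born and those in $\sigma$ have died. We write $\Tor^D_j(M_1,\dots,M_m)(q)$ for the $j$-th homology of the poset $D_q$ with coefficients in $p\mapsto M_1(p_1)\otimes\dots\otimes M_m(p_m)$.

\begin{theorem}\label{thm:A}
Suppose that, for each $i$, either every $H_n(\cX_i)$ is q-tame or $P_i\subset\Z$. Then for every product rule $D$ there is an isomorphism of $Q$-indexed modules
\begin{equation}\label{eq:tor}
H_n\big(\textstyle\bigotimes_D\cX\big)\ \cong\displaystyle\bigoplus_{n_1+\dots+n_m+j=n}\Tor^D_j\big(H_{n_1}(\cX_1),\dots,H_{n_m}(\cX_m)\big).
\end{equation}
If the factors also have barcodes, as they do in the pointwise finite case, then
\begin{equation}\label{eq:corner}
H_n\big(\textstyle\bigotimes_D\cX\big)\ \cong\displaystyle\bigoplus_I\widetilde H_{n-|I|-1}\big(\Delta^I\big),
\end{equation}
where $I$ runs over the tuples consisting of one bar from each factor, and $|I|$ is the sum of their homological degrees.
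\end{theorem}

For example, let $m=2$ and let $\varphi$ be real-valued. Bars $[a,b)$ and $[c,d)$ of degrees $i$ and $j$ then contribute
\[
\big[\varphi(a,c),\ \min\{\varphi(b,c),\varphi(a,d)\}\big)\quad\text{and}\quad\big[\max\{\varphi(b,c),\varphi(a,d)\},\ \varphi(b,d)\big)
\]
in degrees $i+j$ and $i+j+1$. For $\varphi=\max$ and $\varphi=+$ these are the two formulae of \cite[Theorem 1.1]{GP}. Over $\Z$ the theorem needs no hypothesis on the diagrams. Over $\R$ one is necessary, although the failure is invisible to the interleaving distance.

\begin{theorem}\label{thm:B}
Let $P_i=Q=\R$ and $D_r=\{\varphi\le r\}$.
\begin{enumerate}
\item Let $\varphi(p_1,p_2)=p_1+p_2$. There are filtered graphs $\cX,\cX',\cY$, with $\cY$ finite, such that $\cX$ and $\cX'$ have the same barcodes but $H_1(\cX\otimes_D\cY)\not\cong H_1(\cX'\otimes_D\cY)$.
\item If $\varphi$ is order-preserving and Lipschitz, then for arbitrary diagrams the two sides of \eqref{eq:tor} are at interleaving distance zero.
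\end{enumerate}
\end{theorem}

We turn to metrics. Let $N$ be a norm on $\R^m$ which is \emph{monotone}: $N(s)\le N(t)$ whenever $|s_i|\le|t_i|$ for all $i$. Rescaling the factors, we assume $N(e_i)=1$, and we put $\nu=N(1,\dots,1)$. Given totally bounded metric spaces $(X_i,d_i)$, equip $X=\prod_iX_i$ with the metric $N(d_1,\dots,d_m)$. The \emph{K\"unneth prediction} $\cK_n$ for the Rips homology $H_n(\cR(X))$ is the right side of \eqref{eq:corner} for the Rips barcodes of the factors and the rule $D_r=\{t\in(0,\infty)^m:N(t)<r\}$. Explicitly, $\sigma\in\Delta^I_r$ if and only if $N(c_\sigma)<r$, where the $i$-th coordinate of $c_\sigma$ is the death time of $I_i$ for $i\in\sigma$ and its birth time otherwise.

The prediction is exact for the maximum metric \cite{GP}, but not for the sum metric \cite{CF}. Its error is governed by a covering problem.

\begin{definition}\label{def:lambda}
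A \emph{configuration} is a finite set $S$ with pseudometrics $d_1,\dots,d_m$ such that $N(d_1,\dots,d_m)\le1$ on $S\times S$. It is \emph{$a$-coverable}, for $a\in(0,\infty)^m$, if $S=S_1\cup\dots\cup S_m$ with $d_i<a_i$ on $S_i\times S_i$. We let $\lambda=\lambda(N)$ be the supremum of $N(a)$ over those $a$ for which some configuration is not $a$-coverable.
\end{definition}

Write $\dlog$ for the interleaving distance in the logarithmic scale.

\begin{theorem}\label{thm:C}
The following hold for every monotone norm $N$ and every field.
\begin{enumerate}
\item $\dlog\big(H_n(\cR(X)),\cK_n\big)\le\ln\lambda$ for all $n$. No smaller constant works, even for finite metric spaces.
\item If $m=2$, then $r\mapsto\cK_n(\sqrt\lambda\,r)$ is within $\frac12\ln\lambda$ of $H_n(\cR(X))$. No estimate depending only on the barcodes of the factors has a smaller worst-case error. Indeed, for each $\epsilon>0$ there are finite metric spaces $X_i,X_i'$ $(i=1,2)$, with the same Rips barcodes in all degrees, such that for some $n$
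\[
\dlog\big(H_n(\cR(X_1\times X_2)),\,H_n(\cR(X_1'\times X_2'))\big)>\ln\lambda-\epsilon.
\]
\item $\min\{2,\frac{3\nu}{\nu+2}\}\le\lambda\le\min\{2,\nu\}$. For the sum metric, $\lambda=\min\{2,\frac{3m}{m+2}\}$. For the $\ell^p$ norm on $\R^2$, $1\le p<\infty$, it is the root $\lambda\geq1$ of
\[
\lambda^p+(\lambda-1)^p=2.
\]
\end{enumerate}
\end{theorem}

So the optimal constants for the sum metric on $2,3,4,5,\dots$ factors are $\frac32,\frac95,2,2,\dots$, and for the Euclidean product of two spaces the constant is $\frac{1+\sqrt3}2$. Since $\nu=1$ only for the maximum norm, parts (2) and (3) also give a converse to \cite[Corollary 1.2]{GP}.

\begin{corollary}
The Rips barcodes of $X_1\times X_2$ are determined by those of $X_1$ and $X_2$, for all finite metric spaces, if and only if $N$ is the maximum norm.
\end{corollary}

\subsection{Sketch of proof}
A q-tame module has injective dimension at most one. Hence the chains of a q-tame diagram can be replaced by their homology, which gives \eqref{eq:tor}. Resolving each bar by two up-sets produces the corner complex.

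For metrics, Theorem \ref{thm:A} identifies $\cK_n$ with the homology of the neighborhoods of $X$ in a product of $\ell^\infty$ spaces. We map the Rips complex into these neighborhoods by taking a median in each factor. Conversely, a configuration which is not coverable carries the fundamental class of a product of perforated tori into the Rips complex earlier than predicted. The two bounds match because the medians can be bounded using non-coverable configurations built on graphs of large girth.

\subsection{Organization of the paper}
Section \ref{sec:prelim} fixes conventions and Section \ref{sec:products} studies $D$-products. Theorems \ref{thm:A} and \ref{thm:B} are proved in Section \ref{sec:kunneth}, and Theorem \ref{thm:C} in Section \ref{sec:metric}. Section \ref{sec:app} gives an application and states what is left open.

\subsection{Related work}
K\"unneth theorems for the sum or the maximum of two filtrations appear in \cite{PSS,CF,BM,GP}. The sum of two continuous functions is treated in \cite[Theorem 2.17]{BPPPSS}, using semicontinuity. The closest work is that of Mili\'cevi\'c \cite{Mi}. He obtains a K\"unneth short exact sequence for two filtered CW complexes and any order-preserving $\varphi$, computes its terms on intervals for the $\ell^p$ rules, and uses it to approximate the Rips persistence of $\ell^p$ products. Theorem \ref{thm:A} gives a direct sum decomposition for any number of q-tame factors, and Theorem \ref{thm:B} shows that no such decomposition exists in general. Formula \eqref{eq:corner} is a persistent analogue of the Cartan formula for polyhedral products \cite{BBCG}.

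For the sum metric, Carlsson and Filippenko \cite{CF} proved that the prediction is exact in degrees $0$ and $1$, fails from degree $2$ on, and has additive error at most the smaller diameter. Comparing norms gives the multiplicative bound $\nu$, which is $m^{1/p}$ for $\ell^p$. We know of no earlier optimal bound for a norm other than the maximum.

Several of our tools are borrowed. Rips complexes are modelled by neighborhoods in $\ell^\infty$ in \cite{LMO}, and compared with \v Cech complexes through Jung's constant in \cite{dSG,Jung}. The map $f$ of Section \ref{sec:optimal} is in the spirit of Katz's bound on the filling radius \cite{Katz}. Lemma \ref{lem:inj} adapts the classical compactness argument for inverse systems of finite-dimensional spaces \cite{Jensen}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Persistence modules}
A \emph{$P$-module} is a functor from a poset $P$ to $\F$-vector spaces. For a convex $W\subset P$, the module $\one_W$ is $\F$ on $W$ and zero elsewhere, with identity maps inside $W$.

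Let $P$ be totally ordered. A module is \emph{q-tame} if its maps for $p<p'$ have finite rank. It \emph{has a barcode} if it is a direct sum of interval modules $\one_I$, and pointwise finite-dimensional modules always do \cite{BC}. There are enough injectives, and Baer's criterion \cite[\S1.10]{Gr} reads as follows: $E$ is injective if and only if, for every $a\in P$ and every up-set $U\subset\{p\ge a\}$, each compatible family $(e_u\in E(u))_{u\in U}$ comes from an element of $E(a)$.

Two $\R$-modules are \emph{$\delta$-interleaved} if there are morphisms $M(r)\to M'(r+\delta)$ and $M'(r)\to M(r+\delta)$ whose composites are structure maps. The interleaving distance is the infimum of such $\delta$. For modules over $(0,\infty)$, replacing $r+\delta$ by $e^\delta r$ defines $\dlog$.

The Rips complex $R_r(X)$ consists of the finite subsets of diameter less than $r$, and $\cR(X)=\{R_r(X)\}_{r>0}$. If $X$ is totally bounded, then $H_n(\cR(X))$ is q-tame \cite[Proposition 5.1]{CdSO} and has a barcode \cite{LMO}. We view points of $|R_r(X)|$ as finitely supported probability measures on $X$.

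\subsection{Homotopy colimits}
For a poset $D$ and a $D$-module $M$, the bar complex $B(D;M)$ has $\bigoplus_{p_0<\dots<p_j}M(p_0)$ in degree $j$. Its homology is the homology of $D$ with coefficients in $M$. For a bounded below complex of modules we take the total complex. Since $B(D;-)$ is exact, it preserves quasi-isomorphisms. For $F:D\to\mathbf{Top}$ with singular chains $S_*F$, there is an isomorphism
\begin{equation}\label{eq:BK}
H_*(\hocolim F)\cong H_*\big(B(D;S_*F)\big),
\end{equation}
natural in $F$ and under inclusions of posets \cite[XII.5]{BK}.

We write $\boxtimes$ for the external tensor product of $P_i$-modules or complexes. Over a field it preserves quasi-isomorphisms. By \eqref{eq:BK} and the Eilenberg-Zilber theorem \cite{EZ}, naturally in $q$,
\begin{equation}\label{eq:EZ}
H_*\big(\textstyle\bigotimes_D\cX\big)(q)\cong H_*\big(B(D_q;\,S_*\cX_1\boxtimes\dots\boxtimes S_*\cX_m)\big).
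\end{equation}

\section{Products of Diagrams of Spaces}\label{sec:products}

Call $W\subset P=\prod_iP_i$ an \emph{orthant} if it is a product of up-sets.

\begin{lemma}\label{lem:orthant}
Let $C$ be a bounded below complex of $P$-modules whose terms are direct sums of modules $\one_W$, with each $W$ an orthant. Then $B(D_q;C)\to\mathsf{colim}_{D_q}C$ is a quasi-isomorphism. The target has one basis element for each summand $\one_W$ with $W\cap D_q\neq\emptyset$.
\end{lemma}
\begin{proof}
As $W$ is an up-set, $B(D_q;\one_W)$ is the chain complex of the order complex of $W\cap D_q$. This poset is closed under coordinatewise minima, so it is empty or contractible. Thus $B(D_q;C_n)$ is a resolution of $\mathsf{colim}_{D_q}C_n$ for each $n$, and we pass to total complexes.
\end{proof}

\begin{corollary}\label{cor:union}
If each $\cX_i$ is a filtration of a space by open subsets, then $H_*(\bigotimes_D\cX)$ is isomorphic to the persistent homology of $q\mapsto\bigcup_{p\in D_q}\prod_i\cX_i(p_i)$.
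\end{corollary}
\begin{proof}
The set of $p$ for which a given singular simplex lies in $\prod_i\cX_i(p_i)$ is an orthant. So Lemma \ref{lem:orthant} applies to the singular chains, and the colimit is the complex of chains that are small for the given open cover. This complex computes the homology of the union \cite[Proposition 2.21]{Hatcher}.
\end{proof}

In reduced homology we use the convention that $\widetilde H_{-1}(\{\emptyset\})=\F$, while the complex with no faces at all has zero homology.

\begin{prop}\label{prop:intervals}
$\Tor^D_j(\one_{I_1},\dots,\one_{I_m})\cong\widetilde H_{j-1}(\Delta^I)$ as $Q$-modules.
\end{prop}
\begin{proof}
The complex $\one_{V_i}\to\one_{U_i}$ resolves $\one_{I_i}$. The external tensor product of these resolutions has $\bigoplus_{|\sigma|=j}\one_{W_\sigma}$ in degree $j$, with the simplicial differential. By Lemma \ref{lem:orthant} we may take its colimit over $D_q$, which is the augmented chain complex of $\Delta^I_q$ shifted up by one.
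\end{proof}

\begin{remark}
Every filtered simplicial complex on $[m]$ is a corner complex. To see this, take $P_i=\{0<1\}$ and $I_i=\{0\}$, and let $D_q$ consist of the indicator vectors of the faces. In particular, the six-vertex projective plane shows that the contribution of a fixed tuple of bars can depend on the characteristic of $\F$.
\end{remark}

\section{A Persistent K\"unneth formula for arbitrary products}\label{sec:kunneth}

\subsection{The tame case}
A complex of modules is \emph{formal} if a zigzag of quasi-isomorphisms joins it to its homology with zero differential.

\begin{lemma}\label{lem:inj}
Let $P$ be totally ordered and let $M$ be a $P$-module. If $M$ is q-tame or $P\subset\Z$, then there is an exact sequence $0\to M\to E\to E'\to0$ with $E$ and $E'$ injective.
\end{lemma}
\begin{proof}
Embed $M$ in an injective $E$ and put $E'=E/M$. We check Baer's criterion for $E'$. Let $(e'_u)_{u\in U}$ be a compatible family over a nonempty up-set $U\subset\{p\ge a\}$, and let $A_u\subset E(u)$ be the preimage of $e'_u$, a coset of $M(u)$. It suffices to find a compatible family $e_u\in A_u$, since that family comes from $E(a)$. This is immediate if $U$ has a least element, which is always the case when $P\subset\Z$.

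Suppose then that $M$ is q-tame and $U$ has no least element. A \emph{subsystem} is a family of nonempty affine subspaces $B_u\subset A_u$ preserved by the structure maps. Given one, put
\[
B^\infty_u=\bigcap_{v\in U,\ v<u}\mathsf{Img}(B_v\to B_u).
\]
These images are nested, nonempty and finite-dimensional, so their intersection is one of them. Hence $B^\infty$ is a subsystem of finite-dimensional spaces. The intersection of a chain of such subsystems is again one, so Zorn's lemma gives a minimal subsystem $B$ of this kind.

By minimality $B=B^\infty$, so all maps of $B$ are onto. Fix $u$ and $e\in B_u$. The preimages of $e$ in $B_v$ for $v\le u$, together with its images for $v\geq u$, form a subsystem. Therefore $B_u=\{e\}$ for every $u$, and $B$ is the required family.
\end{proof}

The next argument is the usual one for hereditary categories.

\begin{lemma}\label{lem:formal}
A complex $C$ of $P$-modules is formal if each $H_n(C)$ has a resolution $0\to H_n(C)\to E_n\to E'_n\to0$ by injectives.
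\end{lemma}
\begin{proof}
Write $Z_n$ and $B_n$ for the cycles and boundaries. Extend $H_n(C)\to E_n$ to $C_n/B_n$, obtaining $f:C_n\to E_n$. The composite $C_n\to E_n\to E'_n$ vanishes on $Z_n$, so it factors through $C_n/Z_n\cong B_{n-1}$ and extends to $g:C_{n-1}\to E'_n$. Then $(f,g)$ is a chain map from $C$ to the complex $J_n=(E_n\to E'_n)$, placed in degrees $n$ and $n-1$, and it is an isomorphism on $H_n$. Only two of the $J_n$ are nonzero in each degree. We thus get quasi-isomorphisms $C\to\bigoplus_nJ_n\leftarrow H_*(C)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Each $S_*\cX_i$ is formal by Lemmas \ref{lem:inj} and \ref{lem:formal}. Replacing it by its homology in \eqref{eq:EZ} gives \eqref{eq:tor}. Since $\Tor^D$ commutes with direct sums in each variable, Proposition \ref{prop:intervals} gives \eqref{eq:corner}.
\end{proof}

Note that the hypotheses were used only to obtain formality.

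\subsection{Beyond tameness}

\begin{proof}[Proof of Theorem \ref{thm:B}]
(1) Each graph has two vertices, which appear at time $0$.
\begin{itemize}
\item In $\cY$ they are joined by one edge $f$, appearing at time $3$.
\item In $\cX$ they are joined by edges $e_k$, $k\ge1$, appearing at times $1+1/k$.
\item In $\cX'$ they are joined by one edge, present for $t>1$, and a loop appears at each time $1+1/k$.
\end{itemize}
Both $\cX$ and $\cX'$ have the bars $[0,\infty)$ and $[0,1]$ in degree $0$, and the bars $[1+1/k,\infty)$, $k\geq 1$, in degree $1$. For $\cX$ the latter are generated by the cycles $e_k-e_{k+1}$.

The simplicial chain complex of $\cX'$ is a direct sum of complexes with homology in a single degree, so it is formal and \eqref{eq:corner} holds for $\cX'\otimes_D\cY$. The bars $[0,1]$ and $[0,3)$ contribute the bar $[3,4]$ in degree $1$. Thus some nonzero class in $H_1$ at time $3$ vanishes at every time $t>4$.

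By \eqref{eq:EZ} and Lemma \ref{lem:orthant}, the homology of $\cX\otimes_D\cY$ is computed by the product cells, each appearing at the sum of the times of its factors. The $2$-cells $e_k\times f$ appear at times $4+1/k$, and their boundaries are linearly independent. So a nonzero $1$-cycle has at most one filling. This filling is a finite sum, and it is absent for $t>4$ close to $4$. Hence no nonzero class vanishes at every $t>4$.

(2) Choose $L$ with $\varphi(p+\epsilon\mathbf 1)\le\varphi(p)+L\epsilon$ for $\epsilon>0$, where $\mathbf 1=(1,\dots,1)$. For a functor $F$ on $\R^m$ put $F^\epsilon(p)=F(\epsilon\lfloor p/\epsilon\rfloor)$, rounding each coordinate. The structure maps give $F^\epsilon\to F\to F^\epsilon(\,\cdot+\epsilon\mathbf1)$, and $D_r+\epsilon\mathbf1\subset D_{r+L\epsilon}$. When $F$ takes values in complexes, this yields maps
\[
B(D_r;F^\epsilon)\to B(D_r;F)\to B(D_{r+L\epsilon};F^\epsilon).
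\]
Both composites are induced by the shift $p\mapsto p+\epsilon\mathbf1$. Since $p\le p+\epsilon\mathbf1$, they are chain homotopic to the inclusions.

It follows that each side of \eqref{eq:tor} for the $\cX_i$ is $L\epsilon$-interleaved with the same side for the $\cX_i^\epsilon$. The complex $S_*\cX_i^\epsilon$ is pulled back from $\Z$, hence formal, so \eqref{eq:tor} holds for the $\cX_i^\epsilon$. The distance is therefore at most $2L\epsilon$ for every $\epsilon>0$.
\end{proof}

\section{A K\"unneth formula for product metrics}\label{sec:metric}

Our normalization gives $\max_it_i\le N(t)\le\nu\max_it_i$ for $t\in[0,\infty)^m$.

\subsection{The covering constant}
A \emph{radius function} for a pseudometric $d$ on a finite set $S$ is a map $\rho:S\to[0,\infty)$ with $\rho(s)+\rho(s')\ge d(s,s')$. If $S$ lies in a space $\ell^\infty(A)$, the coordinatewise maximum $z=\max_s(s-\rho(s))$ satisfies $\|z-s\|\le\rho(s)$ for all $s$.

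Let $\Lambda$ be the least number such that every configuration has radius functions $\rho_i$ for the $d_i$ with $2N(\rho_1(s),\dots,\rho_m(s))\le\Lambda$ for all $s$. This is twice a Jung constant.

\begin{lemma}\label{lem:easy}
$\lambda\le\Lambda\le\min\{2,\nu\}$.
\end{lemma}
\begin{proof}
If $N(a)>\Lambda$, then each $s$ has $2\rho_i(s)<a_i$ for some $i$, so the sets $S_i=\{2\rho_i<a_i\}$ cover $S$. The upper bounds come from $\rho_i=d_i(\cdot,s_0)$ for a fixed $s_0$, and from $\rho_i=1/2$.
\end{proof}

A \emph{pattern} assigns to each word $\omega$ in the alphabet $[m]$ a vector $\theta(\omega)\in[0,\infty)^m$ with $N(\theta(\omega))\le1$, subject to the following condition. On every finite tree with edges colored by $[m]$, applying $\theta_i$ to the word read along the path between two vertices defines a pseudometric. In particular, $\theta$ is unchanged by reversing a word.

\begin{lemma}\label{lem:pattern}
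For every pattern, $\lambda\ge\min\{2,\,N(\theta_1(1),\dots,\theta_m(m))\}$.
\end{lemma}
\begin{proof}
Mixing in a small multiple of the discrete metric, we may assume that all $\theta_i(i)$ are positive. It then suffices to show $\lambda\ge N(a)$ whenever $0<a_i\le\theta_i(i)$ and $N(a)\le2$. Replace $\theta_i$ by $\min\{\theta_i,a_i\}$, and fix an integer $g\geq2$.

By a theorem of Erd\H os and Hajnal \cite{EH}, there is a finite $2m$-uniform hypergraph with no cycle of length at most $3g$, such that every partition of its vertex set $S$ into $m$ classes has a hyperedge inside one class. In each hyperedge draw $m$ disjoint edges, one of each color. Adjacent edges lie in different hyperedges, so the resulting graph has no cycle of length at most $3g$.

Let $\tau$ be the graph distance divided by $g$ and truncated at $1$. Put
\[
d_i=(1-\tau)\,\theta_i+\tau\,a_i/2,
\]
where, if $\tau<1$, we evaluate $\theta_i$ on the unique shortest path. Then $0\le d_i\le a_i$, and $N(d_1,\dots,d_m)\le1$ by convexity.

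We check the triangle inequality for $d_i$ on three points. If two of the three pairs have $\tau=1$, then two sides equal $a_i/2$ and we are done. Otherwise the shortest paths for two pairs with $\tau<1$ form a tree. By the girth bound, this tree contains the shortest path for the third pair if that pair has $\tau<1$. The tree gives three values of $\theta_i$ in $[0,a_i]$ which satisfy the triangle inequalities. With these values fixed, the triple of values of $d_i$ is an affine function of the triple of values of $\tau$.

The latter triple lies in $[0,1]^3$ and satisfies the triangle inequalities. It is therefore a convex combination of $(0,0,0)$, $(1,1,0)$, $(1,0,1)$, $(0,1,1)$ and $(1,1,1)$. At the first point $d_i=\theta_i$, and at the others two sides equal $a_i/2$. So $d_i$ is a pseudometric.

If $S=S_1\cup\dots\cup S_m$, then some $S_i$ contains a hyperedge, and hence an edge of color $i$. On that edge $d_i\ge(1-1/g)a_i$. Thus $S$ is not $(1-1/g)a$-coverable. Let $g\to\infty$.
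\end{proof}

For a probability measure $\mu$ on a configuration, define
\begin{equation}\label{eq:w}
w_i(\mu):=2\min_\rho\EE_\mu\,\rho=\max_\pi\EE_\pi\,d_i .
\end{equation}
Here $\rho$ ranges over the radius functions for $d_i$, and $\pi$ over the symmetric probability measures on $S\times S$ with marginals $\mu$. The equality is linear programming duality.

\begin{lemma}\label{lem:markov}
There is a pattern with $\theta_i(i)=w_i(\mu)$ for all $i$. Moreover, $N(w_1(\mu),\dots,w_m(\mu))\le\lambda$.
\end{lemma}
\begin{proof}
Let $\pi_i$ attain the maximum in \eqref{eq:w}. Given a colored tree, label a root by a point of $S$ drawn from $\mu$. Propagate labels outward, crossing each edge of color $i$ independently with the Markov kernel of $\pi_i$. These kernels are reversible with respect to $\mu$, so the joint law of the labels at two vertices depends only on the word between them. Let $\theta_i$ be the expected $d_i$-distance of the labels. By convexity of $N$, this is a pattern.

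Finally, $w_i(\mu)\le2\EE_\mu d_i(\cdot,s_0)$ gives $N(w(\mu))\le2$, and Lemma \ref{lem:pattern} applies.
\end{proof}

\begin{prop}\label{prop:values}
Part {\rm(3)} of Theorem \ref{thm:C} holds. Moreover $\lambda^2\ge\Lambda$ for every $N$, and $\lambda=\Lambda$ if $m=2$.
\end{prop}
\begin{proof}
\emph{General norms.} For a nonempty word $\omega$, let $(\nu+2)\theta_i(\omega)$ be $3$ if $\omega$ is the single letter $i$, be $2$ if $\omega$ is longer and begins or ends with $i$, and be $1$ otherwise. The vector $(\nu+2)\theta(\omega)$ is at most $\mathbf1+e_i+e_j$ for some $i,j$, so $N(\theta)\le1$. The triangle inequality could fail only for a side which is an edge of color $i$. But the path from any third vertex to the farther end of that edge ends with $i$, so the other two sides sum to at least $2+1$.

Hence $\theta$ is a pattern, and $\lambda\ge\min\{2,3\nu/(\nu+2)\}$. Since $3\nu/(\nu+2)\ge\sqrt\nu$ for $1\le\nu\le4$, Lemma \ref{lem:easy} gives $\lambda^2\ge\Lambda$.

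\emph{Two factors.} Write $d=(d_1,d_2)$, and let $\lambda'$ be the maximum of
\[
N\big(d_1(s,s'),\,d_2(s,s'')\big)
\]
over triples of points in configurations. The radius functions $\rho_i(s)=\frac12\max_{s'}d_i(s,s')$ show that $\Lambda\le\lambda'$. Conversely, given a triple, define a translation-invariant configuration on $(\Z/2)^2$ by giving $e_1$, $e_2$ and $e_1+e_2$ the lengths $d(s,s')$, $d(s,s'')$ and $d(s',s'')$. For the uniform measure, translation by $e_i$ gives $w_1\ge d_1(s,s')$ and $w_2\ge d_2(s,s'')$. So $\lambda'\le\lambda$ by Lemma \ref{lem:markov}, and $\lambda=\Lambda=\lambda'$.

Now let $N=\ell^p$, and write $d(s,s')=(\alpha,y)$, $d(s,s'')=(x,\beta)$, $d(s',s'')=(x',y')$. We have $\alpha\le x+x'$, $\beta\le y+y'$ and $\alpha^p+\beta^p+x^p+y^p\le2$. Therefore $t=\|(\alpha,\beta)\|_p$ satisfies
\[
t\le\|(x,y)\|_p+\|(x',y')\|_p\le(2-t^p)^{1/p}+1 .
\]
So $t$ is at most the root $t_0\geq1$ of $t^p+(t-1)^p=2$. Equality holds for the planar points $0$, $2^{-1/p}(t_0,t_0-1)$ and $2^{-1/p}(t_0-1,t_0)$.

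\emph{The sum metric.} Here $\nu=m$, and it remains only to show that $\Lambda\le9/5$ when $m=3$. For a fixed configuration, the minimax theorem gives
\[
\min_\rho\max_s\ 2\sum_i\rho_i(s)=\max_\mu\sum_iw_i(\mu).
\]
By Lemma \ref{lem:markov}, it suffices to prove $\sum_i\theta_i(i)\le9/5$ for all patterns. Let $t,x,y,z,u,v$ be the averages, over the six orderings $(i,j,k)$ of the colors, of
\[
\theta_i(i),\quad\theta_i(j),\quad\theta_i(ij),\quad\theta_i(jk),\quad\theta_i(ijk),\quad\theta_j(ijk).
\]
The bound $N(\theta)\le1$ for the words $i$, $ij$ and $ijk$ shows that $t+2x$, $2y+z$ and $2u+v$ are at most $1$. The triangle inequality on the path $ijk$ shows that $x+y$, $z+u$ and $2x+v$ are at least $t$. Hence
\begin{align*}
6&\ge3(t+2x)+2(2y+z)+(2u+v)\\
&=3t+4(x+y)+2(z+u)+(2x+v)\ \ge\ 10t,
\end{align*}
and $\sum_i\theta_i(i)=3t\le9/5$.
\end{proof}

\subsection{A comparison theorem}
Embed $X_i$ in $E_i=\ell^\infty(X_i)$ by $x\mapsto d_i(x,\cdot)$. Give $E=\prod_iE_i$ the norm $\|z\|=N(\|z_1\|,\dots,\|z_m\|)$, and let $O_r=\{z\in E:\dist(z,X)<r/2\}$. Since $X$ is a product,
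\begin{equation}\label{eq:dist}
\dist(z,X)=N\big(\dist(z_1,X_1),\dots,\dist(z_m,X_m)\big).
\end{equation}

\begin{prop}\label{prop:compare}
There are maps $p_r:O_r\to|R_r(X)|$ and $c_r:|R_r(X)|\to O_{\lambda r}$, natural in $r$ up to homotopy, with the following properties. The composite $c_rp_r$ is homotopic to the inclusion. The composite $p_{\lambda r}c_r$ is homotopic to the inclusion as a map into $|R_{\Lambda r}(X)|$.
\end{prop}
\begin{proof}
Let $p_r$ be given by a locally finite partition of unity subordinate to the balls of radius $r/2$ centered in $X$. Then $p_r(z)$ is supported within distance less than $r/2$ of $z$. Straight-line homotopies give naturality.

For a finitely supported probability measure $\mu$ on $X$ and $t>0$, put
\begin{align*}
A_t(\mu)&=\{z\in E:\ \EE_\mu\|z-x\|<t/2\},\\
B_t(\mu)&=\{z\in E:\ N(\EE_\mu\|z_1-x_1\|,\dots,\EE_\mu\|z_m-x_m\|)<t/2\}.
\end{align*}
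Both sets are convex. Jensen's inequality and \eqref{eq:dist} give $A_t(\mu)\subset B_t(\mu)\subset O_t$. Let $\mu\in|R_r(X)|$. By \eqref{eq:w} there are points $z_i\in E_i$ with $\EE_\mu\|z_i-x_i\|\le w_i(\mu)/2$. So Lemma \ref{lem:markov}, applied to a rescaling of $\supp\mu$, shows that $B_{\lambda r}(\mu)$ is nonempty. By the definition of $\Lambda$, so is $A_{\Lambda r}(\mu)$.

For fixed $z$, membership in either set is an open condition on $\mu$. Partitions of unity on $|R_r(X)|$ therefore give continuous selections
\[
c_r(\mu)\in B_{\lambda r}(\mu),\qquad c'(\mu)\in A_{\Lambda r}(\mu).
\]
Convexity makes $c_r$ natural up to homotopy. For $z\in O_r$, both $z$ and $c_rp_r(z)$ lie in the convex set $B_{\lambda r}(p_r(z))\subset O_{\lambda r}$. This proves the first claim.

Likewise, $c_r$ and $c'$ are homotopic in $O_{\Lambda r}$. It remains to show that $p_{\Lambda r}c'$ is homotopic to the inclusion. Some point of $\supp\mu$ is closer than $\Lambda r/2$ to $c'(\mu)$. Hence the weights
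\[
\mu(x)\cdot\max\{0,\ \Lambda r/2-\|c'(\mu)-x\|\}
\]
normalize to a probability measure $\mu'$ depending continuously on $\mu$. The segment from $\mu$ to $\mu'$ is supported in $\supp\mu$. The segment from $\mu'$ to $p_{\Lambda r}c'(\mu)$ is supported in the open ball of radius $\Lambda r/2$ about $c'(\mu)$. Both lie in $|R_{\Lambda r}(X)|$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{thm:C}]
For a single factor $\lambda=\Lambda=1$. So Proposition \ref{prop:compare} recovers the fact \cite{LMO} that the neighborhoods $O^i_t$ of $X_i$ in $E_i$ have the persistent homology of $\cR(X_i)$. By \eqref{eq:dist},
\[
O_r=\bigcup_{N(t)<r}\ \prod_iO^i_{t_i}.
\]
Corollary \ref{cor:union} and Theorem \ref{thm:A} now give $H_n(O)\cong\cK_n$. We obtain morphisms
\[
\cK_n(r)\longrightarrow H_n(R_r(X))\longrightarrow\cK_n(\lambda r).
\]
Follow the first by the structure map from $r$ to $\lambda r$. Since $\Lambda\le\lambda^2$, the result is an interleaving with factor $\lambda$. If $m=2$, then $\Lambda=\lambda$, and the two morphisms themselves interleave $H_n(\cR(X))$ and $\cK_n(\sqrt\lambda\,\cdot)$ with factor $\sqrt\lambda$.
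\end{proof}

\subsection{Optimality}\label{sec:optimal}
Let $S$ be a configuration which is not $a$-coverable. Multiply its pseudometrics by a large number $h$, and put
\[
b_i=\lfloor ha_i/2\rfloor,\qquad\alpha=N(2b_1,\dots,2b_m),\qquad r_0=h+2\nu.
\]
Then $S$ is not a union of sets $S_i$ of $d_i$-diameter less than $2b_i$, and $\alpha/r_0\to N(a)$ as $h\to\infty$. It suffices to produce examples at distance at least $\ln(\alpha/r_0)$.

Let $k=\max\{2,|S|\}$. For each $i$, the distances to the points of $S$ give a distance-preserving map $s\mapsto s_i$ from $(S,d_i)$ to $[0,h]^k$ with the maximum metric. Let $L$ be an integer much larger than all these quantities. Give $T_i=(\R/L\Z)^k$ the maximum metric, give $T=\prod_iT_i$ the $N$-product metric, and put $n=mk$.

For positive integers $c_1,\dots,c_k$ small compared with $L$, let $G(c)$ be the set of integer points $x\in(\R/L\Z)^k$ with $|x_j|\ge c_j$ for some $j$. We truncate its metric at $L/4$.

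\begin{lemma}\label{lem:grid}
The Rips barcode of $G(c)$ consists of $(0,\infty)$ and $|G(c)|-1$ copies of $(0,1]$ in degree $0$, of $\binom kj$ copies of $(1,L/4]$ in degree $0<j<k$, and of the single bar $(2\min_jc_j,\,L/4]$ in degree $k$.
\end{lemma}
\begin{proof}
The complex is discrete for $r\le1$ and a simplex for $r>L/4$. In between, it is the nerve of the open cubes of side $r$ centered in $G(c)$. These form a good cover of the complement of the box $\{|x_j|\le c_j-r/2\text{ for all }j\}$. The box is nonempty exactly when $r\le2\min_jc_j$, and then its complement is homotopy equivalent to a punctured torus. The result follows from the nerve lemma, which is natural under inclusions \cite[Lemma 3.4]{CO}.
\end{proof}

Let $X_i=G(b_i,\dots,b_i)$ and $X=\prod_iX_i$. For $r\le L/4$, each simplex of $R_r(X)$ lifts isometrically to $\R^n$. Taking barycenters defines compatible maps $\beta:|R_r(X)|\to T$.

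\begin{lemma}\label{lem:early}
The map $H_n(R_{r_0}(X))\to H_n(R_r(X))$ is nonzero for $r_0\le r\le L/4$.
\end{lemma}
\begin{proof}
Fix $v\in T$. The set $\{s\in S:\|v_i+s_i\|<b_i\}$ has $d_i$-diameter less than $2b_i$, so these $m$ sets do not cover $S$. Hence some $s$ has $\|v_i+s_i\|\ge b_i$ for every $i$. Rounding the coordinates of $v+s$ gives a point of $X$ within distance $\nu/2$ of it.

The weights $\max\{0,\ \nu-\dist(x,v+S)\}$, $x\in X$, therefore normalize to a probability measure $f(v)$. It depends continuously on $v$, and its support has diameter less than $r_0$. So $f$ maps $T$ to $|R_{r_0}(X)|$. The composite $\beta f$ moves points by an amount bounded independently of $L$, so it is homotopic to the identity of $T$. As $H_n(T)=\F$ and $\beta$ factors through $|R_r(X)|$, the lemma follows.
\end{proof}

\begin{proof}[Proof of optimality in Theorem \ref{thm:C}(1)]
We claim that $\cK_n(r)=0$ for $r\le\alpha$. A contribution requires bars of degrees $n_i$ and a face $\sigma\in\Delta^I_r$ with $\sum_in_i+|\sigma|=mk$. If $i\in\sigma$, then $I_i$ has died before time $\alpha$, so $n_i+1=1<k$ by Lemma \ref{lem:grid}. This forces $\sigma=\emptyset$ and $n_i=k$ for all $i$. But then $N(c_\emptyset)=\alpha\ge r$, so $\sigma$ is not a face. This proves the claim.

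An interleaving with factor $\gamma\le\alpha/r_0$ would factor the map $H_n(R_{r_0}(X))\to H_n(R_{\gamma^2r_0}(X))$ through $\cK_n(\gamma r_0)=0$. This contradicts Lemma \ref{lem:early}.
\end{proof}

\begin{proof}[Proof of optimality in Theorem \ref{thm:C}(2)]
Let $m=2$. We replace the cubical holes by slabs. Start from
\[
G(b_i,\lceil\alpha\rceil,\dots,\lceil\alpha\rceil)\subset X_i
\]
and add copies of one of its points, at distance $1$ from that point and from each other, until there are $|X_i|$ points. Call the result $X_i'$. The copies do not change the homotopy type of $R_r$ for $r>1$. So $X_i'$ and $X_i$ have the same barcodes, by Lemma \ref{lem:grid}.

Put $X'=X_1'\times X_2'$. Sending each copy to its original decreases distances by at most $\nu$, and defines a barycenter map $\beta':|R_\alpha(X')|\to T$.

We claim that $\beta'$ misses $0$. Suppose that $\beta'(\mu)=0$. All coordinates of the points of $\supp\mu$ are then less than $\alpha$ in absolute value. By the shape of the slab, the first coordinate in the $i$-th factor is at least $b_i$ in absolute value, for $i=1,2$. Each of these two coordinates has mean zero, so it takes both signs. A subset of $\{+,-\}^2$ on which both coordinates take both signs contains an antipodal pair. The corresponding two points are at distance at least $N(2b_1,2b_2)=\alpha$, a contradiction. Thus $\beta'$ is zero on $H_n$.

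Every point of $T$ is within distance less than $\alpha$ of $X'$. A partition of unity subordinate to the balls of radius $\alpha$ gives a map $f':T\to|R_{2\alpha+\nu}(X')|$. For $\mu\in|R_\alpha(X')|$, the supports of $\mu$ and $f'\beta'(\mu)$ both lie within distance less than $\alpha$ of $\beta'(\mu)$. So the inclusion $R_\alpha(X')\subset R_{2\alpha+\nu}(X')$ is homotopic to $f'\beta'$, and it vanishes on $H_n$.

An interleaving of $H_n(\cR(X))$ and $H_n(\cR(X'))$ with factor $\gamma\le\alpha/r_0$ would factor $H_n(R_{r_0}(X))\to H_n(R_{\gamma(2\alpha+\nu)}(X))$ through this zero map. This contradicts Lemma \ref{lem:early}, so the distance is at least $\ln(\alpha/r_0)$. Finally, an estimate computed from the common barcodes of the factors is at least half that far from one of the two modules.
\end{proof}

\section{Applications and Discussion}\label{sec:app}

\subsection{Application: Euclidean products}
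Let $X_i\subset\R^{k_i}$ be finite sets. The open Euclidean $r$-neighborhood of $\prod_iX_i$ is the union, over $\|t\|_2<r$, of the products of the $t_i$-neighborhoods of the $X_i$. By Corollary \ref{cor:union} and Theorem \ref{thm:A}, the \v Cech barcode of the product is given exactly by \eqref{eq:corner}, for any number of factors.

For Rips complexes, the time series application in \cite[Section 6.1]{GP} passes from the Euclidean product of two metric spaces to their maximum product, at the cost of a factor $\sqrt2$. Using $\cK_n$ lowers this factor to $(1+\sqrt3)/2$, which is optimal.

\subsection{What is left open}
Theorem \ref{thm:C} identifies the optimal constant for every norm, but does not always evaluate it. For the $\ell^p$ norm it gives the value when $p=1$, when $p=\infty$, when $m=2$, and when $m\ge4^p$, where $\lambda=2$. We have no closed form for $1<p<\infty$ and $3\le m<4^p$. Also, for $m\geq3$ we determine the exact error of the K\"unneth prediction, but not whether some other function of the barcodes does better.

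\end{document}
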